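\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\les{\lesssim}
\def\lap{\lessapprox}
\def\eps{\epsilon}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\tr{{\rm tr}}
\def\p{\partial}

\begin{document}

\title[Defocusing NLS on $\R^+$ with rough data]{Global wellposedness and scattering for defocusing nonlinear Schr\"odinger equations on the half line with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing nonlinear Schr\"odinger equation (NLS) on the half line with nonlinearity $|u|^{2k}u$, $k\geq2$, and with large initial and Dirichlet data. We prove that the solution is global, has uniformly bounded $H^s$ norm, and scatters, when the data lie in the space $H^s\times H^{\frac{2s+1}4}$ of the local theory and $\frac56-\frac4{3k}<s<\frac52$, $s\neq\frac12,\frac32$. For every $k$ this includes the energy space $H^1\times H^{3/4}$. The same conclusions hold for all $s$ above the scaling exponent if the boundary data also belong to a subcritical $L^1$ based Sobolev space. Earlier large data results for these equations required one derivative of both the initial and the boundary data. The proof uses almost conservation laws for frequency projections in the time variable, and bilinear estimates whose constants do not depend on the mass.
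\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behavior of the initial-boundary value problem
\begin{align}\label{nls}
&iu_t+u_{xx}=|u|^{2k}u,\qquad x\in\R^+,\ t\in\R^+,\\
&u(x,0)=g(x),\qquad u(0,t)=h(t),\nonumber
\end{align}
where $k\geq 2$ is an integer. We call $(g,h)$ an \emph{$H^s$ pair} if $g\in H^s(\R^+)$, $h\in H^{\frac{2s+1}4}(\R^+)$, and $g(0)=h(0)$ in case $s>\frac12$. The exponent $\frac{2s+1}4$ is the time regularity of a free $H^s$ wave at a fixed point in space. The scaling $u\mapsto\lambda^{1/k}u(\lambda x,\lambda^2t)$ has the critical exponent
$$s_c=\tfrac12-\tfrac1k.$$

The function $h$ plays the role of a wavemaker, and it exchanges mass and energy with the medium:
$$
\frac d{dt}\int_0^\infty|u|^2dx=2\Im\big(\bar h\,u_x(0,t)\big),\qquad
\frac d{dt}\int_0^\infty\Big(|u_x|^2+\frac{|u|^{2k+2}}{k+1}\Big)dx=-2\Re\big(\overline{h'}\,u_x(0,t)\big).
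$$
The momentum identity bounds the unknown trace $u_x(0,\cdot)$ in $L^2$. This closes the estimates if $g\in H^1$ and $h\in H^1$. For an $H^1$ pair we only have $h\in H^{3/4}$, so these identities do not give global solutions even in the energy space.

Let us recall what is known. Holmer \cite{holmer} adapted the method of Colliander and Kenig \cite{ck} and obtained local solutions for $H^s$ pairs down to the scaling exponent. Bona, Sun, and Zhang \cite{bsz} extended the subcritical theory to $s<\frac52$; see also \cite{fhm}. Global solutions with smooth boundary data were constructed by Strauss and Bu \cite{sb}. In \cite{bsz} the defocusing problem is shown to be globally wellposed for $s\geq1$, with boundary data at least in $H^1_{loc}$. For the cubic equation, Erdo\u gan and Tzirakis \cite{et} proved nonlinear smoothing. They deduced polynomial bounds on the $H^s$ norms of defocusing solutions, again for $s\geq 1$ and $h\in H^1$. With boundary data of the natural regularity, Audiard \cite{aud} obtained small global solutions on half spaces. Fan, Li, and Liu \cite{fll} recently obtained large ones below the energy space; in one dimension their result covers nonlinearities of at most quadratic growth.

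On the whole line, the quintic equation is globally wellposed in $L^2$ by a theorem of Dodson \cite{dodson}, and \cite{chvz} treats $k\geq3$ for some $s<1$. The whole subcritical range was reached recently for the cubic equation on $\R^3$ by Su and Zhao \cite{sz}, and for $k\geq 2$ on $\R^2$ in \cite{plane}. In these problems the mass is conserved.

Our first theorem requires nothing of the boundary data beyond what the local theory requires.

\begin{theorem}\label{thm:1}
Fix $k\geq2$ and $s\in(\frac56-\frac4{3k},\frac52)$, $s\neq\frac12,\frac32$. For every $H^s$ pair $(g,h)$ the solution of \eqref{nls} is global, and
\begin{equation}\label{main}
\sup_{t\geq0}\|u(t)\|_{H^s(\R^+)}+\|u\|_{L^{2k}_tL^\infty_x(\R^+\times\R^+)}\leq C,
\end{equation}
where $C$ depends only on the exponents and the norms of the data. Moreover, there is an odd function $u_+\in H^s(\R)$ such that
\begin{equation}\label{scat}
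\lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_{H^s(\R^+)}=0.
\end{equation}
\end{theorem}

The range contains $s=1$ for every $k$, and it begins at $s=\frac16$ for the quintic equation. The lower bound on $s$ comes only from the boundary data. For the initial data we reach the entire subcritical range.

\begin{theorem}\label{thm:2}
Fix $k\geq2$, $s\in(s_c,\frac52)$ with $s\neq\frac12,\frac32$, and
$$\sigma>\tfrac23-\tfrac2{3k},\qquad \gamma>1-\tfrac1{2k}.$$
The conclusions of Theorem~\ref{thm:1} hold for every $H^s$ pair with $h\in H^\sigma(\R^+)+W^{\gamma,1}(\R^+)$. The constant $C$ now depends also on the norm of $h$ in this space.
\end{theorem}

Theorem~\ref{thm:1} is the case $\sigma=\frac{2s+1}4$. The exponent $1-\frac1{2k}$ is the scaling exponent for $\dot W^{\gamma,1}$, so $g$ and $h$ may both be arbitrarily close to critical. For instance, $h$ may have jumps, or singularities $|t-t_0|^{-a}$ with any $a$ below the self-similar rate $\frac1{2k}$. If the assumptions on $h$ hold only locally in time, a cutoff shows that the solution is still global. We do not know whether the extra assumption on $h$ can be removed for $s_c<s\leq\frac56-\frac4{3k}$, and we do not treat the endpoint $s=s_c$.

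The proof is a version of the $I$-method \cite{ckstt} in which the Fourier multipliers act in the \emph{time} variable. They commute with the linear equation and with the boundary condition, so the solution never has to be extended across $x=0$. The main difficulty is that the mass can only be bounded by a power of the cutoff frequency $N$. The usual bilinear estimate between high and low frequencies costs a factor of the mass, and this is too much. We pair high frequencies with the \emph{energy density} of low frequencies instead. This gives a recursion in frequency which gains a small power of $N$ at each step. A fixed number of steps then removes any polynomial loss. The recursion needs a polynomial bound to start from, uniformly in time. We get it from the same inequality, read a second time as a square root recursion and iterated down to frequency zero.

Several tools come from earlier work. Bilinear estimates are derived from balance laws as in Planchon and Vega \cite{pv} and Colliander, Grillakis, and Tzirakis \cite{cgt}; we use the div-curl form due to Zhou (see \cite{htz}). The correction of densities and fluxes by division of symbols, and the use of bilinear bounds that are uniform under translations, follow Ifrim and Tataru \cite{it}. Recursion in frequency is the idea behind the long time Strichartz estimates in \cite{dodson}. An interaction estimate involving the low frequency energy appears in \cite{sz}.

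Section~\ref{sec:defin} contains the local theory and reduces the theorems to a bound in $L^{2k}_tL^\infty_x$. In Section~\ref{sec:apriori} we set up an induction on $N$ and estimate the errors in the balance laws. The recursion is proved and solved in Section~\ref{sec:global}. In Section~\ref{sec:proofs} we close the induction and prove the theorems. The div-curl lemma is in the Appendix.

\subsection{Notation}
We write $F(u)=|u|^{2k}u$. The letters $K,N,\lambda,\mu,\nu$ denote elements of $2^{\mathbb Z}$. Fix a smooth, even, real function $\varphi$ supported in $[-2,2]$ with $\varphi=1$ on $[-1,1]$. Let $P_{\leq K}$ be the Fourier multiplier in $t$ with symbol $\varphi(\tau/K^2)$, and let
$$P_K=P_{\leq K}-P_{\leq K/2}=P_K^-+P_K^+,$$
where the symbol of $P_K^\pm$ is supported in $\{K^2/4\leq\pm\tau\leq2K^2\}$. We write $u_{\leq K}$, $u_K$, $u_K^\pm$ for the corresponding projections of $u$, and similarly for $h$. Free waves have $\tau\leq 0$, so we call $u_K^-$ \emph{propagating} and $u_K^+$ \emph{evanescent}.

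For a parameter $T\geq1$ and functions on $\R^+\times\R$, set
$$
\|f\|_p=\sup_{|I|=T}\|f\|_{L^p(\R^+\times I)},\qquad \|f\|_\tr=\sup_{x\geq0}\ \sup_{|I|=T}\|f(x,\cdot)\|_{L^2(I)}.
$$
A \emph{translate} of $f$ is a function $f(x+x_0,t+t_0)$ with $x_0\geq0$, $t_0\in\R$. We define
$$[f_1,f_2]=\sup\big\{\|\tilde f_1\tilde f_2\|_2:\ \tilde f_j\text{ is a translate of }f_j\big\}.$$
Finally, $\cA f$ denotes any superposition of translates of $|f|$ with respect to a positive measure of mass $O(1)$. By Minkowski's inequality, $\cA$ is bounded in all these norms and in each argument of $[\cdot,\cdot]$. Also $(\cA f)^p\les\cA|f|^p$ for $p\geq1$. For example, $|u_K^\pm|\les\cA u_K$, and $|u_{\leq\mu}|+|u_\mu|\les\cA u_{\leq K}$ if $\mu\leq K$.

\section{Notion of a solution}\label{sec:defin}

Let $0\leq s<\frac52$, $s\neq\frac12,\frac32$. Fix $q\in[4,\infty)$ with $q=4$ or $\frac12-\frac2q<s$, and put
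$$S(I)=C^0_tH^s_x\cap L^4_tL^\infty_x\cap L^q_tL^\infty_x\quad\text{on }\R^+\times I,$$
with the supremum norm in time on the first space. Consider the linear problem
\begin{equation}\label{lin}
iu_t+u_{xx}=f,\qquad u(x,0)=g(x),\qquad u(0,t)=h(t).
\end{equation}
Its solution is unique, as one sees by odd extension.

\begin{lemma}\label{lem:lin}
Let $(g,h)$ be an $H^s$ pair and $s_0=\max(0,\frac{2s-3}4)$. The solution of \eqref{lin} satisfies
$$
\|u\|_{S(\R^+)}\les\|g\|_{H^s}+\|h\|_{H^{\frac{2s+1}4}}+\|f\|_{L^1_tH^s_x}+\|f(0,\cdot)\|_{H^{s_0}},
$$
where the last term is omitted if $s<\frac12$. If the right side is finite, then \eqref{scat} holds.
\end{lemma}

\begin{proof}
Odd extension is bounded on $H^s(\R^+)$ for $s<\frac12$, and on its subspace $\{g(0)=0\}$ for $s>\frac12$. Under the analogous condition on $h$, extension by zero is bounded on $H^{\frac{2s+1}4}(\R^+)$. See \cite[Lemma~2.1]{et}. If $s>\frac12$, we subtract $g(0)\eta(t)e^{-x}$ from $u$, where $\eta$ is a cutoff with $\eta(0)=1$, and we split off $f(0,t)e^{-x}$ from $f$. This leaves three cases.

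If $h=0$, and $g$ and $f(t)$ have odd extensions in $H^s(\R)$, the claims follow from the Strichartz estimates on $\R$.

Next let $g=f=0$. The solution formula of \cite{bsz} can be written as
$$u=e^{it\Delta}\psi_1(x)+\int_\R\phi(\xi)\,(e^{-it\Delta}\psi_2)(x\xi)\,d\xi,\qquad \|\psi_j\|_{H^s(\R)}\les\|h\|_{H^{\frac{2s+1}4}},$$
where $\phi$ is a fixed Schwartz function. Both terms are bounded and continuous in $H^s$ for $t\in\R$; see the proof of \cite[Lemma~3.2]{et}. The $L^4_tL^\infty_x$ and $L^q_tL^\infty_x$ bounds follow from the formula. If $h\in C_c^\infty(0,\infty)$, then $u$ is an odd free wave for large $t$. By density we get \eqref{scat}.

Finally let $s>\frac12$, $g=h=0$, and $f=c(t)e^{-x}$ with $c\in L^1\cap H^{s_0}$. The bounds with $L^\infty_x$ follow from the first case at a regularity just below $\frac12$. The Fourier transform of $e^{-it\Delta}u_{odd}(t)$ is a constant times $\frac{\xi}{1+\xi^2}\int_0^te^{it'\xi^2}c(t')dt'$. The substitution $\tau=\xi^2$ bounds its $H^s$ norm by $\|\chi_{[0,t]}c\|_{H^{s_0}}$. As $s_0<\frac12$, the map $t\mapsto\chi_{[0,t]}c$ is bounded and continuous from $[0,\infty]$ to $H^{s_0}$.
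\end{proof}

\begin{definition}
A solution of \eqref{nls} on $[0,T_0]$ is a function $u\in C^0_tH^s_x\cap L^{2k}_tL^\infty_x$ which solves \eqref{lin} with $f=F(u)$.
\end{definition}

\begin{theorem}\label{thm:local}
Let $s\in(s_c,\frac52)$, $s\neq\frac12,\frac32$. Every $H^s$ pair has a unique solution, on an interval whose length depends only on the norm of the pair, and the solution depends continuously on the pair. If the $L^{2k}_tL^\infty_x$ norm of $u$ on its maximal interval is at most $B$, then $u$ is global and \eqref{main}, \eqref{scat} hold, with $C$ depending only on $B$ and the norm of the pair.
\end{theorem}

\begin{proof}
Since $s>s_c$ we can take $q>2k$. The product rule in $H^s\cap L^\infty$ gives $\|F(u)\|_{H^s}\les\|u\|_{L^\infty}^{2k}\|u\|_{H^s}$, and on $[0,T_0]$ it gives
$$\|F(u)-F(\tilde u)\|_{L^1_tH^s_x}\les T_0^{1-\frac{2k}q}(\|u\|_S+\|\tilde u\|_S)^{2k}\|u-\tilde u\|_S.$$
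If $s>\frac12$ we work with functions satisfying $u(0,t)=h(t)$. The trace of $F(u)$ is then the fixed function $F(h)\in H^{\frac{2s+1}4}\subset H^{s_0}$. Lemma~\ref{lem:lin} now yields a contraction. Uniqueness follows from the case $s=0$ of the lemma and Gronwall's inequality. The lemma also gives
$$\|u(t)\|_{H^s}\leq C+C\int_0^t\|u(t')\|_{L^\infty}^{2k}\|u(t')\|_{H^s}dt'.$$
Thus a bound in $L^{2k}_tL^\infty_x$ implies global existence, \eqref{main}, and $F(u)\in L^1_tH^s_x$. The last fact gives \eqref{scat}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Until the proof of Theorem~\ref{thm:2}, we assume that $s_c<s<\frac12$, that $\sigma,\gamma<1$ are as in that theorem, and that
$$g\in C_c^\infty([0,\infty)),\qquad h=h^{(1)}+h^{(2)},\qquad h^{(j)}\in C_c^\infty(\R),\qquad g(0)=h(0),$$
$$\|g\|_{H^s}+\|h\|_{H^{\frac{2s+1}4}}+\|h^{(1)}\|_{H^\sigma}+\|h^{(2)}\|_{W^{\gamma,1}}\leq A.$$
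By the global $H^2$ theory of \cite{bsz} and time reversal, there is a solution $u\in C^0(\R;H^2)\cap C^1(\R;L^2)$. Its mass and energy are constant for large $|t|$, so $u\in L^\infty(\R;H^1)$. We call $u$ a \emph{regular solution}. Implicit constants may depend on $A$ and the exponents, but not otherwise on $u$, and not on $T$.

Choose $r>s_c$ close to $s_c$, and then $\kappa>0$ small, so that
\begin{equation}\label{exps}
s\geq r+2\kappa,\qquad 2\sigma\geq\tfrac23+\tfrac43r+2\kappa,\qquad 2\gamma\geq\tfrac32+r+\kappa.
\end{equation}
By the Sobolev and Bernstein inequalities, $\|h\|_{L^2\cap L^{2k}}\les1$, and for $K\geq1$
\begin{equation}\label{hb}
\begin{aligned}
\|h_K\|_{L^2}&\les K^{-\frac12-r-\kappa},& \|h_{\leq K}\|_{L^\infty}&\les K^{\frac12-r},\\
\|\p_th^{(1)}_{\leq K}\|_{L^2}&\les K^{\frac43(1-r)-2\kappa},\qquad& \|\p_th^{(2)}_{\leq K}\|_{L^1}&\les K^{\frac12-r-\kappa}.
\end{aligned}
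\end{equation}

\subsection{Estimates for linear terms}
Put
$$J[z]=\Im(\bar zz_x),\qquad \Theta[z]=|z_x|^2+\Re(i\bar zz_t).$$
We state the next lemma at unit frequency and use it at other frequencies by scaling.

\begin{lemma}\label{lem:band}
Let $z\in L^\infty_tH^2_x$ solve $iz_t+z_{xx}=f$ on $\R^+\times\R$, and let its time frequencies lie in $[-2,2]$.

i) We have $|z_t|\les\cA z_x+\cA f$. Also $z_x=\tilde z+\varrho$, where $\tilde z$ is a superposition of translates of $z$ with weights of total mass $O(1)$, and $\varrho=-\int_0^1(1-y)f(x+y,t)dy$.

ii) There is a fixed probability density $\omega$ such that, if the frequencies lie in $[-2,-\frac14]$, then
$$|z(x,t)|^2+|z_x(x,t)|^2\les\int\omega(t')\,\Theta[z](x,t+t')\,dt'.$$

iii) If the frequencies lie in $[\frac14,2]$, then
$$\big\||z|+|z_x|\big\|_2+\big\||z|+|z_x|\big\|_\tr\les\|z(0,\cdot)\|_{L^2(\R)}+\|f\|_2.$$
\end{lemma}

\begin{proof}
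i) On these functions $\p_t$ acts by convolution with a Schwartz function. The mean of $z_t$ over $[x,x+1]$ equals $iz_x(x+1)-iz_x(x)-i\int_x^{x+1}f$, and it differs from $z_t(x)$ by at most $\int_x^{x+1}|z_{xt}|$. The second claim is Taylor's formula
$$z_x(x)=z(x+1)-z(x)-\int_0^1(1-y)(f-iz_t)(x+y)\,dy.$$

ii) Take $\omega=\psi^2$, where $\psi$ is a real Schwartz function with $\psi(0)\neq0$ and $\widehat\psi$ supported in $[-\frac18,\frac18]$. The function $y(t')=\psi(t')z(x,t+t')$ has frequencies in $[-3,-\frac18]$. By Plancherel's theorem and Bernstein's inequality,
$$\int\psi^2\Theta[z]\,dt'=\int\big(|y_x|^2+\Re(i\bar yy_{t'})\big)dt'\gtrsim\int(|y_x|^2+|y|^2)\,dt'\gtrsim|y_x(0)|^2+|y(0)|^2.$$

iii) The Fourier transform in $t$ solves $(\p_x^2-\tau)\widehat z=\widehat f$, so
$$\widehat z(x)=e^{-\sqrt\tau x}\,\widehat z(0)-\frac1{2\sqrt\tau}\int_0^\infty\big(e^{-\sqrt\tau|x-y|}-e^{-\sqrt\tau(x+y)}\big)\widehat f(y)\,dy.$$
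After a smooth cutoff to $\tau\sim1$, the multiplier $e^{-\sqrt\tau y}$ has a kernel with $L^1$ norm $O(e^{-cy})$. This bounds $\|z\|_2$ and $\|z_x\|_2$. The equation bounds $\|z_{xx}\|_2$, and the trace bounds follow by Sobolev embedding in $x$.
\end{proof}

We will use five balance laws. For $w=u_\lambda^-$ and $f=P_\lambda^-F(u)$ we have
\begin{align}
\p_t|w|^2+\p_x\big(2J[w]\big)&=2\Im(\bar wf),\label{L1}\\
\p_tJ[w]+\p_x\Theta[w]&=2\Re(\bar w_xf).\label{L2}
\end{align}
For $v=u_{\leq\lambda}$ and $G=P_{\leq\lambda}F(u)-F(v)$ we have
\begin{align}
\p_t|v|^2+\p_x\big(2J[v]\big)&=2\Im(\bar vG),\label{L3}\\
\p_tJ[v]+\p_x\Big(\Theta[v]-\frac{|v|^{2k+2}}{k+1}\Big)&=2\Re(\bar v_xG),\label{L4}\\
\p_t\Big(|v_x|^2+\frac{|v|^{2k+2}}{k+1}\Big)-\p_x\big(2\Re(\bar v_tv_x)\big)&=-2\Re(\bar v_tG).\label{L5}
\end{align}
If $iz_t+z_{xx}=f$, then $\Theta[z]=2|z_x|^2-\frac12\p_x^2|z|^2+\Re(\bar zf)$. For two such functions $z,z'$, integration by parts gives the identity of \cite{pv} in the form
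\begin{multline}\label{PV}
\int_0^\infty\big(|z'|^2\Theta[z]+|z|^2\Theta[z']-4J[z]J[z']\big)dx=2\int_0^\infty|\p_x(z\bar z')|^2dx\\
+\tfrac12\p_x|zz'|^2\big|_{x=0}+\int_0^\infty\big(|z'|^2\Re(\bar zf)+|z|^2\Re(\bar z'f')\big)dx.
\end{multline}

\subsection{The induction hypothesis}
Set
$$E_K=K^{2-2r},\qquad \eps_K=K^{s_c-r},\qquad \cN_{K,\mu}=(E_KE_\mu/K)^{1/2},\qquad m=\tfrac23(1-r)+\kappa,$$
$$a_K=K|u_K|+|\p_xu_K|,\qquad e_\mu=|u_{\leq\mu}|+|\p_xu_{\leq\mu}|+|u_{\leq\mu}|^{k+1},$$
$$n_\mu=e_\mu+\mu^{-1}|\p_tu_{\leq\mu}|+a_\mu.$$
We define $a_K^\pm$ from $u_K^\pm$ in the same way as $a_K$. For $N\geq 1$, we say that $H(N)$ holds if for all $K\geq N$
\begin{align}
\sup_t\|u(t)\|_{L^2}^2&\leq N^m,\label{H1}\\
\sup_t\int_0^\infty\big(|\p_xu_{\leq K}|^2+|u_{\leq K}|^{2k+2}+K^2|u_K|^2\big)dx&\leq E_K,\label{H2}\\
\|a_K\|_\tr^2\leq E_K/K\quad\text{and}\quad \big[Ku_K,|u_{\leq K}|^{k+1}\big]&\leq\eps_K^{-1}\cN_{K,K}\qquad\text{for }T=1.\label{H3}
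\end{align}
We will show that $H(N)$ implies $H(N/2)$ as long as $N$ exceeds a constant depending on $A$.

Fix a large dyadic constant $L=L(k)$. For a given $T$, let $\alpha(\lambda)$ be the least number $\geq1$ such that for all $K\geq\lambda$
\begin{equation}\label{alpha}
\big[Ku_K,|u_{\leq\mu}|^{k+1}\big]\leq\alpha(\lambda)\,\cN_{K,\mu},\qquad \lambda/L\leq\mu\leq K.
\end{equation}
Let $\beta(\lambda)$ be the least number $\geq\alpha(\lambda)$ such that for all $K\geq\lambda$
\begin{align}
[a_K,e_\mu]&\leq\beta(\lambda)\,\cN_{K,\mu},\qquad\lambda/L\leq\mu\leq K/L,\label{B1}\\
\|\p_x(\zeta\bar\zeta')\|_2&\leq\beta(\lambda)K^{-3/2}E_K,\label{B2}\\
\|a_K\|_\tr&\leq\beta(\lambda)(E_K/K)^{1/2}.\label{B3}
\end{align}
In \eqref{B2}, $\zeta$ and $\zeta'$ are arbitrary translates of $u_K^-$ and $u_{K'}^-$, where $K'\geq\lambda$ and $1\leq K/K'\leq L^{2k+5}$. Both $\alpha$ and $\beta$ are nonincreasing in $\lambda$.

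\begin{lemma}\label{lem:qual}
$H(N)$ holds when $N$ is large enough, depending on $u$. For $T<\infty$ we have $\beta(\lambda)\leq C_{u,T}(1+\lambda^{-C})$.
\end{lemma}

\begin{proof}
In this proof constants depend on $u$ and $T$. Let $K\geq1$. Since $u\in L^\infty_tH^1_x$, Lemma~\ref{lem:band}~i) and the equation bound $\p_tu_{\leq K}$ and $\p_x^2u_{\leq K}$ in $L^\infty_tL^2_x$ by $CK$. Hence $a_K+e_K$ is $O(1)$ in $L^\infty_tL^2_x$ and $O(K^{1/2})$ in $L^\infty_{x,t}$. Integrating \eqref{L2} over $(x,\infty)\times I$ and using Lemma~\ref{lem:band}~ii), iii) gives $\|a_K\|_\tr\leq C$. For $K<1$ all these quantities are bounded. As $r<\frac12$, both claims follow.
\end{proof}

For the rest of this section and in Section~\ref{sec:global} we assume $H(N)$ and $T<\infty$. We use three conventions.

\emph{Losses.} Fix $\lambda_0\leq N$. We write $X\lap Y$ if $X\leq C(N/\lambda_0)^CY$. The statements below are used at frequencies $\lambda\geq L^{-C}\lambda_0$, and each involves only frequencies $\geq L^{-C}\lambda$. So there is a dyadic constant $D=D(k)$ such that no frequency below $\lambda_0/D$ occurs. We abbreviate
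$$\alpha=\alpha(\lambda_0/D),\qquad\beta=\beta(\lambda_0/D).$$

\emph{Units.} Working \emph{in units $\lambda=1$} means replacing $u$ by $\lambda^{-1/k}u(x/\lambda,t/\lambda^2)$, dividing frequencies by $\lambda$, and multiplying $T$ by $\lambda^2$. If $\eps$ denotes the original value of $\eps_\lambda$, then in these units
$$\eps_K=\eps K^{s_c-r},\qquad E_K=\eps_K^2K^{1+\frac2k}.$$
The inequalities \eqref{alpha}--\eqref{B3} keep their form, except that the term $|u_{\leq\mu}|$ in $e_\mu$ acquires the coefficient $\theta=1/\lambda$. Accordingly, in these units we multiply \eqref{L3} by $\theta^2$. Note that $\theta\lap1$ and $\eps\lap\eps_N\leq 1$, where $\eps_N$ always means $N^{s_c-r}$. By \eqref{hb}, $\|h_1\|_{L^2}\lap N^{-\kappa}\eps$.

\emph{Envelopes.} In such units, $\nu\sim1$ means $L^{-C}\leq\nu\leq L^C$. We write $\cZ$ for any sum $\sum_{\nu\sim1}\cA a_\nu$, and $\cU$ for any $\cA u_{\leq\nu}$ with $\nu\sim1$. Different occurrences may denote different functions, also within a power.

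\subsection{Estimates for the nonlinear term}
In this subsection we work in units $\lambda=1$. Let $P$ be one of $P_{\leq1}$, $P_1$, $P_1^\pm$, and put
$$U=u_{\leq L^2},\qquad F^\sharp=F(u)-F(U)=\sum_{K>L^2}\big(F(u_{\leq K})-F(u_{\leq K/2})\big).$$
The $K$th summand is a sum of products containing a factor $u_K$ or $\bar u_K$. If all other factors are replaced by $u_{\leq K/L}$ or its conjugate, the product has frequencies $|\tau|\geq K^2/8$, and $P$ annihilates it. So each remaining product has a second factor of high frequency, and
\begin{equation}\label{sharp}
|PF^\sharp|\les\sum_{K>L^2}\ \sum_{K/L<K'\leq K}\langle t\rangle^{-2}*_t\big(|u_{K'}|Y_K\big),\qquad Y_K=|u_K|(\cA u_{\leq K})^{2k-1}.
\end{equation}
Here and below it is essential that $2k-1\geq k+1$.

\begin{lemma}\label{lem:fixed}
With $v=u_{\leq1}$ we have
$$\|n_1\|_{L^\infty_t(L^2_x\cap L^\infty_x)}+\|v_{xx}\|_{L^\infty_tL^2_x}+\|v\|_{L^\infty}^k\lap\eps,\qquad\|PF(u)\|_{L^\infty_tL^2_x}\lap\eps^2.$$
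Moreover, for $K\gtrsim1$,
\begin{equation}\label{locsm}
\sup_x\sup_{|I|=1}\int_Ia_K^2\,dt\lap E_K/K.
\end{equation}
\end{lemma}

\begin{proof}
First suppose that $\lambda\geq N$ in the original units. By \eqref{H1} and \eqref{H2}, $\|e_1\|_{L^\infty_tL^2_x}\les\eps$. The inequality $\|z\|_{L^\infty}^{k+2}\les\|z^{k+1}\|_{L^2}\|z_x\|_{L^2}$ gives $\|u_{\leq K}\|_{L^\infty}^k\les\eps_KK$ for $K\geq1$. In particular $\|F(U)\|_{L^\infty_tL^2_x}\les\eps^2$.

In $Y_K$ we bound $k-2$ factors in $L^\infty$ and apply \eqref{H3} to the others. On unit time intervals this bounds $Y_K$ in $L^2_{x,t}$ by $\eps_K^{-1}K^{-\frac12-\frac2k}E_K$. We now use the Cauchy-Schwarz inequality in time in \eqref{sharp}, with the first bound of \eqref{H3} for $u_{K'}$. Since
\begin{equation}\label{numer}
K^{-\frac32}E_K^{\frac12}\cdot K^{-\frac12-\frac2k}E_K=\eps_K^3K^{-s_c},
\end{equation}
we get $\|PF^\sharp\|_{L^\infty_tL^2_x}\les\sum_{K\geq1}\eps_K^2\les\eps^2$. Lemma~\ref{lem:band}~i) and the equation then bound $v_t$ and $v_{xx}$ in $L^\infty_tL^2_x$ by $C\eps$. The remaining bounds on $n_1$ follow from Sobolev embedding and
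\begin{equation}\label{avt}
|u_1|\les\cA v_t,\qquad |\p_xu_1|\les\cA v_x.
\end{equation}

If $\lambda<N$, we apply $P_{\leq\lambda}$ to the bounds at frequency $N$ and use \eqref{avt}. This loses only a power of $N/\lambda$. Finally, \eqref{locsm} follows from \eqref{H3} if the original frequency of $a_K$ is at least $N$. Otherwise it follows from the $L^\infty$ bound on $a_K$.
\end{proof}

\begin{lemma}\label{lem:st}
The following estimates hold.

a) $\|PF^\sharp\|_2\lap\eps^3\alpha$, \ $\|P_1F(u)\|_2\lap\eps^2\alpha$, \ and \ $\|a_1^+\|_2+\|a_1^+\|_\tr\lap N^{-\kappa}\eps+\eps^2\alpha$.

b) For $K\gtrsim1$, \ $[a_K,\cU^{k+1}]\lap\alpha\,\cN_{K,1}$ \ and \ $[a_K,P_{\leq1}F(u)]\lap\eps\alpha\,\cN_{K,1}$.

c) For $K\geq L$, \ $[a_K,n_1]\lap\beta\,\cN_{K,1}$. Also $\|(\cA n_1)\,PF^\sharp\|_1\lap\eps^4\alpha\beta$.

d) Let $\zeta,\zeta'$ be translates of $u_\nu^-,u_{\nu'}^-$, where $\nu,\nu'\sim1$ differ by a factor of at most $L^{2k+5}$. Then
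$$\|\p_x(\zeta\bar\zeta')\|_2+\|\p_t(\zeta\bar\zeta')\|_2+\|\p_t(\zeta_x\bar\zeta')\|_2\lap\eps^2\beta.$$

e) $\|\cZ\,\cU^{k+1}\|_2\lap\eps^2\alpha$, \ $\|\cZ^{k+2}\|_2\lap\eps^{k+2}\beta$, \ and \ $\|\cZ^2\cU^k\|_2^2\lap\eps^5\alpha\beta$.
\end{lemma}

\begin{proof}
a) By \eqref{alpha},
\begin{equation}\label{YK}
\|Y_K\|_2\lap\alpha K^{-\frac12-\frac2k}E_K.
\end{equation}
The first bound follows from \eqref{sharp}, \eqref{locsm}, and \eqref{numer}. Next we claim that
\begin{equation}\label{uU}
[Ku_K,\cU^{k+1}]\lap\alpha\,\cN_{K,1}\qquad\text{for }K\gtrsim1.
\end{equation}
If $\cU=\cA u_{\leq\nu}$ with $\nu\leq K$, this is \eqref{alpha}. Otherwise we write $u_{\leq\nu}$ as $u_{\leq K}$ plus finitely many pieces $u_{\nu'}$ with $\nu'\sim1$. Then we use H\"older's inequality and $\|u_{\nu'}^{k+2}\|_2\les[u_{\nu'},|u_{\leq\nu'}|^{k+1}]\les\eps^2\alpha$.

Since $P_1F(u_{\leq1/L})=0$, we have
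\begin{equation}\label{PFU}
|P_1F(U)|\les\sum_{\nu\sim1}\cA\big(|u_\nu|\,\cU^{2k}\big).
\end{equation}
With \eqref{uU} this gives the second bound. The third is Lemma~\ref{lem:band}~iii).

b) By Lemma~\ref{lem:band}~i), $|\p_xu_K|\les K\cA u_K+K^{-1}\cA P_KF(u)$. Part a) at frequency $K$ reads $\|P_KF(u)\|_2\lap\eps_K\alpha E_K^{1/2}$, and $\|\cU^{k+1}\|_{L^\infty}\lap\eps$. So the first bound follows from \eqref{uU}. It also handles the contribution of $F(U)$ to the second bound, because $\|U\|^k_{L^\infty}\lap\eps$.

The function $f=P_{\leq1}F^\sharp$ has bounded time frequencies, so $|f|^2\les\langle t\rangle^{-4}*_t|f|^2$. Moving the convolution to $a_K^2$ and using \eqref{locsm}, we get
$$[a_K,f]\lap(E_K/K)^{1/2}\|f\|_2\lap\eps^2\alpha\,\cN_{K,1}.$$

c) By Lemma~\ref{lem:band}~i) and \eqref{avt}, $n_1\les\cA e_1+\cA P_{\leq1}F(u)$. So the first bound follows from \eqref{B1} and b). For the second, \eqref{sharp}, \eqref{YK}, and \eqref{numer} give
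$$\|(\cA n_1)PF^\sharp\|_1\les\sum_{K,K'}[u_{K'},n_1]\,\|Y_K\|_2\lap\eps\alpha\beta\sum_{K\geq1}\eps_K^3K^{-s_c}\les\eps^4\alpha\beta.$$

d) The first term is controlled by \eqref{B2}. Let $f,f'$ be the right sides of the equations for $\zeta,\zeta'$. By Lemma~\ref{lem:band}~i) and a), $\zeta_x$ is a superposition of translates of $\zeta$ plus a remainder $\varrho$ with
$$\|\varrho\|_2+\|\varrho_x\|_2+\|\varrho_t\|_2\les\|f\|_2\lap\eps^2\alpha.$$
The same holds for $\zeta'_x$. We insert these decompositions in
$$\p_t(\zeta\bar\zeta')=i\p_x(\zeta_x\bar\zeta'-\zeta\bar\zeta_x')-if\bar\zeta'+i\zeta\bar f'.$$
Then \eqref{B2} and Lemma~\ref{lem:fixed} bound the second term. The third term reduces to the second by the same decomposition.

e) The first bound is contained in b). From
\begin{equation}\label{L6}
\|z\|_{L^\infty_x}^3\les\|z\|_{L^2_x}\|\p_x|z|^2\|_{L^2_x}
\end{equation}
and Lemma~\ref{lem:fixed} we obtain, for $\nu\sim1$,
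\begin{equation}\label{L8}
\|u_\nu^{k+2}\|_2\lap\eps^k\big\|\p_x|u_\nu^-|^2\big\|_2+\eps^{k+1}\|a_\nu^+\|_2\lap\eps^{k+2}\beta.
\end{equation}
Also $|\p_xu_\nu|\les\cA u_\nu+|\varrho|$, with $\|\varrho\|_{L^\infty}\lap\eps^2$ and $\|\varrho\|_2\lap\eps^2\alpha$. This proves the second bound. By H\"older's inequality,
$$\|\cZ^2\cU^k\|_2\lap(\eps^2\alpha)^{\frac k{k+1}}(\eps^{k+2}\beta)^{\frac1{k+1}},$$
and the third bound follows since $\alpha\leq\beta$.
\end{proof}

The sources in the balance laws have degree $2k+2$, whereas e) only controls products of degree $2k+4$. We make up the difference by using their structure.

\begin{proposition}\label{prop:source}
The right side of each of \eqref{L1}--\eqref{L5} can be written as $G_0+\p_tG_1+\p_xG_2$, where
\begin{equation}\label{Gb}
\|G_0\|_1+\sup_x\sup_{|I|=T}\int_I|G_2|\,dt\lap\eps^3\alpha\beta,\qquad\|G_1\|_{L^\infty_tL^1_x}\lap\eps^3.
\end{equation}
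We have $G_2=0$ except in \eqref{L2} and \eqref{L4}. In addition,
\begin{equation}\label{Gp}
|G_1|+|G_2|\lap\begin{cases}\cZ^2\cU^{2k}&\text{for \eqref{L1} and \eqref{L2}},\\ \cZ\,\cU^{2k+1}&\text{for \eqref{L3} and \eqref{L5}},\\ \cZ\,\cU^{2k}(\cU+\cA U_x)&\text{for \eqref{L4}}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The contribution of $F^\sharp$ goes into $G_0$ by Lemma~\ref{lem:st}~c). Let $n=2k+2$. What remains is a constant multiple of
\begin{equation}\label{form}
\Im\Big(\overline{QPU}\,\big(PF(U)-\iota F(PU)\big)\Big),\qquad Q\in\{1,-i\p_x,-i\p_t\}.
\end{equation}
Here $(P,\iota)=(P_1^-,0)$ for the first two laws, and $(P,\iota)=(P_{\leq1},1)$ for the other three.

We view \eqref{form} as an $n$-linear form in $(U,\bar U,\dots,U,\bar U)$. Let $\tau_j$ and $\xi_j$ stand for $-i\p_t$ and $-i\p_x$ acting on the $j$th copy of $U$, before conjugation. The symbol is affine in $\xi$, so no Fourier transform in $x$ is involved. Let $p$ be the symbol of $P$, and let $q_j\in\{1,\xi_j,\tau_j\}$ be that of $Q$. The expression inside $\Im$ has the real symbol
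$$q_n\,p(\tau_n)\big(p(\tau_1-\tau_2+\dots+\tau_{n-1})-\iota\,p(\tau_1)\cdots p(\tau_{n-1})\big).$$
Let $b$ be the symbol of \eqref{form}, symmetrized over the odd indices and over the even indices. The output frequency is $\Omega=\tau_1-\tau_2+\dots-\tau_n$. On $\{\Omega=0\}$, the symbol $b$ is a constant multiple of
$$\sum_{j=1}^n(-1)^jq_j\big(p(\tau_j)^2-\iota\,p(\tau_1)\cdots p(\tau_n)\big).$$
Therefore:
\begin{itemize}
\item[(P1)] $b=0$ if the odd and even indices can be paired so that $(\tau_i,\xi_i)=(\tau_j,\xi_j)$ in each pair;
\item[(P2)] $b=0$ if all $|\tau_j|\leq2L^{-2}$, and when $\iota=0$ it is enough that all but one satisfy this bound.
\end{itemize}

Expand each copy of $U$ as $u_{\leq\nu_0}+\sum_{\nu_0<\nu\leq L^2}(u_\nu^-+u_\nu^+)$, with $\nu_0=L^{-n-2}$. This produces a bounded number of terms; fix one. One of the $n+1$ intervals $(L^{-l-1},L^{-l}]$, $1\leq l\leq n+1$, contains none of its $n$ indices $\nu$. Call the factors above this interval \emph{fast} and those below it \emph{slow}.

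A smooth function of $\tau$ on the compact frequency support is a superposition of exponentials with Schwartz weights. So it merely replaces the factors by time translates. Call a product \emph{good} if it contains, on disjoint sets of factors,
\begin{itemize}
\item one of these blocks: an evanescent fast factor; a fast factor times $\p_x$ or $\p_t$ of a slow factor; an expression from Lemma~\ref{lem:st}~d);
\item one more fast factor;
\item $k+1$ factors without an $x$ derivative.
\end{itemize}
The fast factors in the first two kinds of block, and the additional fast factor, may carry $\p_x$. By Lemma~\ref{lem:st}~a), c), d), the block has $\|\cdot\|_2$ norm $\lap\eps\beta$. By e), the other two items together have norm $\lap\eps^2\alpha$. Any remaining factors are bounded. Thus good products go into $G_0$. Recall that each monomial of $b$ contains at most one $\xi_j$, and that $n-3\geq k+1$.

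If no factor is fast, the term vanishes by (P2). If exactly one factor is fast, the term vanishes when $\iota=0$. When $\iota=1$ we have $|\Omega|\gtrsim1$, so we write $b=\Omega\cdot(b/\Omega)$ and put the term in $\p_tG_1$.

Now suppose that at least two factors are fast. If one of them is evanescent, the term is good. So assume that they are all propagating. Any part of $b$ which is divisible by $\xi_j$ or $\tau_j$ for a slow $j$ gives good products. By Taylor's formula we may therefore set all slow variables in $b$ equal to zero. Form as many pairs as possible, each consisting of an unconjugated and a conjugated fast factor.

\emph{Case 1: some fast factors are unpaired.} They are all conjugated or all unconjugated, and their $\tau_j$ are negative. So their total contribution $\Sigma$ to $\Omega$ satisfies $|\Sigma|\gtrsim1$, and
$$b=\frac b\Sigma\Big(\Omega-\sum_{\rm pairs}(\tau_i-\tau_j)-\sum_{\rm slow}\pm\tau_j\Big).$$
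The first term goes into $\p_tG_1$. The others are good, since a factor $\tau_i-\tau_j$ is a time derivative of the corresponding pair.

\emph{Case 2: all fast factors are paired.} By (P1) and Taylor's formula,
$$b=\sum_{\rm pairs}\big((\tau_i-\tau_j)\,b_{ij}(\tau,\xi)+(\xi_i-\xi_j)\,b_{ij}'(\tau)\big),$$
with smooth coefficients and $b_{ij}$ affine in $\xi$. If there are at least two pairs, every term is good. If there is one pair, each term is a superposition of products $Y\p(\zeta\bar\zeta')$. Here $Y$ is a product of slow factors, $\p$ is $\p_t$ or $\p_x$, and in the case $\p=\p_t$ one of $\zeta,\zeta'$ may carry $\p_x$. We write
$$Y\p(\zeta\bar\zeta')=\p(Y\zeta\bar\zeta')-\zeta\bar\zeta'\p Y.$$
The first term goes into $\p_tG_1$ or $\p_xG_2$, and the second is good.

This proves the bound on $G_0$ and \eqref{Gp}. The bound on $G_1$ follows from \eqref{Gp} and Lemma~\ref{lem:fixed}. Finally, $G_2$ is a superposition of products $Y\zeta\bar\zeta'$ without derivatives. For these, \eqref{B3} and Lemma~\ref{lem:st}~e) give
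$$\|\zeta'\|_\tr\|Y\zeta\|_\tr\les\|\zeta'\|_\tr\|Y\zeta\|_2^{1/2}\|\p_x(Y\zeta)\|_2^{1/2}\lap\eps\beta\cdot\eps^2\alpha.\qedhere$$
\end{proof}

We subtract $G_1$ from the density and $G_2$ from the flux of each law. The result, whose source is $G_0$, will be called the \emph{corrected law}.

\section{Global theory: the bilinear estimates}\label{sec:global}

\subsection{A recursion in frequency}

\begin{proposition}\label{prop:rec}
Assume $H(N)$. For all $\lambda_0\leq N$ and $1\leq T<\infty$,
\begin{equation}\label{rec}
\beta(\lambda_0)^2\leq C(N/\lambda_0)^C\big(1+\eps_N^{1/2}\,\alpha(\lambda_0/D)\,\beta(\lambda_0/D)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $R=1+\eps_N^{1/2}\alpha\beta$. We prove \eqref{alpha}--\eqref{B3}, for $\lambda=\lambda_0$, with constants $\lap R^{1/2}$.

\emph{Step 1: traces.} Work in units $\lambda=1$. Integrate the corrected law \eqref{L2} over $(x,\infty)\times I$, and average over time translates of $I$ using Lemma~\ref{lem:band}~ii). This gives
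\begin{equation}\label{trw}
\|a_1^-\|_\tr^2\lap\sup_t\|w\|_{L^2}\|w_x\|_{L^2}+\eps^3\alpha\beta\lap\eps^2R.
\end{equation}
Together with Lemma~\ref{lem:st}~a), this yields \eqref{B3}.

Return to the original units and let $v=u_{\leq\mu}$. Integrate the corrected law \eqref{L4} over $\R^+\times I$. By \eqref{H1} and Lemma~\ref{lem:fixed},
$$\|J[v]\|_{L^\infty_tL^1_x}\lap\mu^{\frac m2+1-r}=\mu^{\frac43(1-r)+\frac\kappa2}.$$
By \eqref{hb}, the integrals of $|h_{\leq\mu}\p_th_{\leq\mu}|$ and $|h_{\leq\mu}|^{2k+2}$ obey the same bound. The terms $G_j$ contribute $\lap\mu^{1-2r}R$. Hence
\begin{equation}\label{trv}
\int_I|v_x(0,t)|^2dt\lap\mu^{\frac43(1-r)+\frac\kappa2}R.
\end{equation}
We pair \eqref{trv} with the $L^2$ bounds for $h$ and $\p_th^{(1)}_{\leq\mu}$. We pair $\|v_x\|_{L^\infty}\lap\mu^{\frac32-r}$ with the $L^1$ bound for $\p_th^{(2)}_{\leq\mu}$. The result is
\begin{equation}\label{work}
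\int_I\big(|h_{\leq\mu}|+|\p_th_{\leq\mu}|\big)|v_x(0,t)|\,dt\lap\mu^{-\kappa}E_\mu R.
\end{equation}
This estimate is the source of the conditions on $\sigma$ and $\gamma$.

Consequently, in the notation of Lemma~\ref{lem:divcurl} and in the units of its own frequency, each of the corrected laws \eqref{L1}, \eqref{L2}, \eqref{L3}, \eqref{L5} has
\begin{equation}\label{MB}
M\lap\eps^2,\qquad B\lap\eps^2R.
\end{equation}

\emph{Step 2: comparable frequencies.} Work in units $K=1$, with $\zeta,\zeta'$ as in \eqref{B2}. We may assume that one of the two is not translated in $x$. Apply Lemma~\ref{lem:divcurl} to the corrected laws \eqref{L1} for $\zeta'$ and \eqref{L2} for $\zeta$. Exchange the roles, add the two results, and use \eqref{PV}.

The right sides are $\lap\eps^4R$ by \eqref{MB}. So is the boundary term in \eqref{PV}, by \eqref{trw} and Lemma~\ref{lem:fixed}. In the last integral of \eqref{PV}, the contribution of $F^\sharp$ is covered by Lemma~\ref{lem:st}~c). By \eqref{PFU} and \eqref{Gp}, the rest of that integral and all terms containing $G_1$ or $G_2$ are bounded by superpositions of products $\cZ^4\cU^{2k}$. These have $\|\cdot\|_1$ norm $\lap\eps^5\alpha\beta$. Thus
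\begin{equation}\label{step2}
\|\p_x(\zeta\bar\zeta')\|_2^2\lap\eps^4R.
\end{equation}

\emph{Step 3: separated frequencies.} Let $\mu\leq K/L$, $w=u_K^-$, $v=u_{\leq\mu}$, and $\cN=\cN_{K,\mu}$. Let $\rho$ and $j$ be the density and the flux in \eqref{L3} or in \eqref{L5}. We claim that for any translates of $w$ and $v$, one of which is not translated in $x$,
\begin{equation}\label{det}
\Big|\int_I\int_0^\infty\big(\Theta[w]\rho-J[w]j\big)dx\,dt\Big|\lap\cN^2R.
\end{equation}
For the corrected laws this is Lemma~\ref{lem:divcurl} and \eqref{MB}. So we only need to estimate the terms containing a correction.

First consider a correction to \eqref{L2} multiplied by $\rho$ or $j$. In units $K=1$ it is $\lap\cZ^2\cU^{2k}(\cA n_\mu)^2$. If $L\mu$ is below all the frequencies in $\cZ$, then Lemma~\ref{lem:st}~c), e) bound its integral by
$$[\cZ,n_\mu]\,\|\cZ\,\cU^{2k}\|_2\,\|n_\mu\|_{L^\infty}\lap\beta\cN\cdot\eps^2\alpha\cdot E_\mu^{1/2}=\eps\alpha\beta\,\cN^2.$$
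Otherwise $\mu\sim1$, and $n_\mu\lap n_{\mu'}+\cZ$ for some $\mu'\sim1$ to which the previous case applies. The new term is $\cZ^4\cU^{2k}$, and its integral is $\lap\eps^5\alpha\beta\sim\eps\alpha\beta\,\cN^2$.

Next consider the correction to $\rho$ multiplied by the corrected flux in \eqref{L2}. In units $\mu=1$ it is $\lap\cZ\,\cU^{2k+1}\sum_{K'\sim K}(\cA a_{K'})^2$. If each $K'$ is at least $L$ times all the frequencies in $\cZ$, then Lemma~\ref{lem:st}~b), c) bound its integral by
$$\sum_{K'}[a_{K'},\cZ]\,[a_{K'},\cU^{k+1}]\,\|\cU\|_{L^\infty}^k\lap\eps\alpha\beta\,\cN^2.$$
Otherwise $K\sim1$, and the integral is $\lap\|\cZ\,\cU^{k+1}\|_2\|\cZ^2\cU^k\|_2\lap\eps^{1/2}\alpha\beta\,\cN^2$. This proves \eqref{det}.

Take the energy law \eqref{L5} in \eqref{det}, and average over time translates of $w$ using Lemma~\ref{lem:band}~ii). The quantity $X=[a_K^-,|v_x|+|v|^{k+1}]$ is finite, and we obtain
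$$X^2-C_0K^{-1}[a_K^-,v_t]\,X\lap\cN^2R.$$
By Lemma~\ref{lem:band}~i),
$$[a_K^-,v_t]\leq C_0\mu X+C_0[a_K^-,P_{\leq\mu}F(u)].$$
The constant $C_0$ does not depend on $L$. We choose $L\geq2C_0^2$, so that the first term is absorbed. The second is $\lap\mu\eps_\mu\alpha\,\cN$ by Lemma~\ref{lem:st}~b), and $X\les\beta\cN$. Hence $X^2\lap\cN^2R$.

Now take \eqref{L3} in \eqref{det}, in the original units. In the same way we get
$$[a_K^-,v]^2\lap K^{-1}X[a_K^-,v]+\cN^2R.$$
As $K^{-1}\lap1$, this gives $[a_K^-,v]^2\lap\cN^2R$. Finally, in units $K=1$,
$$[a_1^+,e_\mu]\leq\|a_1^+\|_2\|e_\mu\|_{L^\infty}\lap(1+\eps\alpha)\cN\lap R^{1/2}\cN.$$
This proves \eqref{B1}.

\emph{Step 4.} For $\mu\leq K/L$, the bound \eqref{alpha} is contained in \eqref{B1}. For larger $\mu$, write $u_{\leq\mu}$ as $u_{\leq K/L}$ plus finitely many dyadic pieces. The contribution of those pieces is bounded by H\"older's inequality, the first inequality in \eqref{L8}, \eqref{step2}, and Lemma~\ref{lem:st}~a).
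\end{proof}

\subsection{Solving the recursion}
To start the recursion we use an interaction Morawetz estimate, in which we can afford any power of $N$.

\begin{lemma}\label{lem:mor}
Assume $H(N)$, and let $v=u_{\leq N}$ and $\beta_1=\beta(N/D)$. Then
$$\|v^{k+2}\|_2+\big\|\p_x|v|^2\big\|_2\les N^C\beta_1.$$
\end{lemma}

\begin{proof}
Take $\lambda_0=N$, so that $R\les\beta_1^2$, and work in the units of the frequency $N$. Let $X$ be the left side, which is finite. Apply Lemma~\ref{lem:divcurl} to the corrected laws \eqref{L3} and \eqref{L4}. By \eqref{Gb} and Step~1 above, the right side is $\les N^C\beta_1^2$. By \eqref{PV}, the terms without corrections add up to
$$\int_I\int_0^\infty\Big((\p_x|v|^2)^2+\frac k{k+1}|v|^{2k+4}+|v|^2\Re(\bar vG)\Big)dx\,dt+\frac14\int_I\p_x|v|^4(0,t)\,dt.$$
The boundary term is $O(N^C\beta_1)$ by \eqref{trv} and \eqref{hb}. The contribution of $F^\sharp$ to $G$ gives $O(N^C\beta_1^2)$ by Lemma~\ref{lem:st}~c). The rest of $G$ is $O(\cA(\cZ\,\cU^{2k}))$, because $P_{\leq1}F(u_{\leq1/L})=F(u_{\leq1/L})$.

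Let $\cW$ denote any function $\cU+\cA U_x$. The remaining terms, including those with corrections, are bounded by superpositions of $N^C\cZ\cW^{2k+3}$. By Lemma~\ref{lem:band}~i),
$$|v_x|\les\cU+\int_0^1|P_{\leq1}F^\sharp(x+y,t)|\,dy.$$
The last integral is $O(1)$ in $L^\infty$ and $O(\beta_1)$ in $\|\cdot\|_2$. With Lemma~\ref{lem:st}~e) we get $\|\cZ^{k+2}\|_2\les\beta_1$ and $\|\cW^{k+2}\|_2\les X+\beta_1$. By H\"older's inequality,
$$X^2\les N^C\beta_1^2+N^C\beta_1^{\frac1{k+2}}(X+\beta_1)^{2-\frac1{k+2}},$$
and the claim follows. Undoing the scaling costs another power of $N$.
\end{proof}

\begin{proposition}\label{prop:beta}
There is $N_0=N_0(A)$ such that, if $N\geq N_0$ and $H(N)$ holds, then $\beta(N/D^2)\les1$ uniformly in $T$.
\end{proposition}

\begin{proof}
Let $\alpha_j=\alpha(ND^{-j})$ and $\beta_j=\beta(ND^{-j})$. By \eqref{rec},
\begin{equation}\label{recj}
\beta_j^2\leq C^{j+1}\big(1+\eps_N^{1/2}\alpha_{j+1}\beta_{j+1}\big),\qquad j\geq0.
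\end{equation}
We use this inequality in two ways.

For $K\leq N$, the left side of \eqref{alpha} is $\les K\|u_{\leq N}^{k+2}\|_2$ by H\"older's inequality. For $K>N>\mu$ it is bounded by a constant times its value at $\mu=N$. So Lemma~\ref{lem:mor} gives $\alpha_j\leq C^{j+1}N^C\beta_1$. Then \eqref{recj} becomes
$$\beta_j\leq\big(C^{j+1}N^C\beta_1\big)^{1/2}\beta_{j+1}^{1/2}.$$
Iterate this $l$ times. By Lemma~\ref{lem:qual}, $\beta_{j+l}^{1/2^l}\to1$ as $l\to\infty$, so the constant $C_{u,T}$ disappears in the limit. We obtain
\begin{equation}\label{crude}
\beta_j\leq C_1^{j+1}N^{C_1}\beta_1
\end{equation}
with $C_1$ independent of $j$ and $T$.

Next we use $\alpha_{j+1}\leq\beta_{j+1}$ in \eqref{recj} and iterate $l$ times, starting from $j=2$. By \eqref{crude} and $\beta_1\leq\beta_2$,
$$\beta_2^2\leq C(l)\big(1+\eps_N^{l/2}\beta_{l+2}^2\big)\leq C'(l)\big(1+N^{2C_1-\frac l2(r-s_c)}\beta_2^2\big).$$
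Fix $l$ so that the exponent of $N$ is negative. For $N\geq N_0$ the last term is absorbed.
\end{proof}

\section{Proofs of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}\label{sec:proofs}

\begin{proposition}\label{prop:ind}
If $N_0=N_0(A)$ is large enough, every regular solution satisfies $H(N_0)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:qual}, it suffices to show that $H(N)$ implies $H(N/2)$ for $N\geq N_0$. Let $K=\lambda_0=N/2$. By Proposition~\ref{prop:beta} we have $\alpha,\beta,R\les1$ uniformly in $T$. So the estimates of Sections~\ref{sec:apriori} and~\ref{sec:global} hold on the whole time axis, with $\les$ in place of $\lap$. Below, $o(\cdot)$ refers to $N\to\infty$, uniformly in $u$. We must improve \eqref{H1}, and verify \eqref{H2} and \eqref{H3} at the single frequency $K$.

\emph{The mass.} The functions $\chi_{[0,t]}h$ are bounded in $H^{1/4}(\R)$, uniformly in $t$. By the mass identity, \eqref{trv}, and \eqref{B3},
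$$\|u(t)\|_{L^2}^2\les1+\|\p_xu_{\leq N}(0,\cdot)\|_{L^2}+\sum_{K'>N}(K')^{-\frac12}\|\p_xu_{K'}(0,\cdot)\|_{L^2}\les N^{m-\frac34\kappa}.$$
This is at most $(N/2)^m$ for large $N$.

\emph{The initial values.} Let $v=u_{\leq K}$ and $w=u_K^-$. By Theorem~\ref{thm:local} and time reversal, $\|u(t)\|_{H^s}\les1$ for $|t|\leq T_0=T_0(A)$. By Lemma~\ref{lem:fixed}, $\|u_{K'}(t)\|_{L^k}\les\eps_{K'}$ for $K'\geq N$, and so $\|u(t)\|_{L^2\cap L^k}\les N^C$ for all $t$. The kernel of $P_{\leq K}$ decays rapidly. Hence for $|t|\leq T_0/2$, $v(t)$ is the sum of a function which is $O(1)$ in $H^s$ and one which is $O(K^{-1})$ in $L^2\cap L^k$.

In particular $\|v(t)\|_{L^k}\les1$ for such $t$. With $\eta=K^{-1-\kappa}$, Lemma~\ref{lem:fixed} and \eqref{exps} give
\begin{align*}
\|v_x(t)\|_{L^2}&\leq\eta^{-1}\|v(\cdot+\eta,t)-v(t)\|_{L^2}+\eta\|v_{xx}(t)\|_{L^2}\\
&\les\eta^{s-1}+K^{\kappa}+\eta K^{2-r}\les K^{-\kappa}E_K^{1/2}.
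\end{align*}
The Gagliardo-Nirenberg inequality $\|v\|_{L^{2k+2}}^{2k+2}\les\|v\|_{L^k}^{2k}\|v_x\|_{L^2}^2$ now shows that the energy of $v(0)$ is $o(E_K)$. By \eqref{avt} and Lemma~\ref{lem:band}~i),
$$K|w|\les\cA v_x+K^{-1}\cA P_{\leq K}F(u),$$
with weights that decay rapidly for $|t|\gg K^{-2}$. By Lemma~\ref{lem:fixed}, the last term is $O(\eps_KE_K^{1/2})$ in $L^2_x$. Therefore $K^2\|w(0)\|_{L^2}^2=o(E_K)$.

\emph{All times.} Work in units $K=1$, where $E_K$ becomes $\eps^2$ and $\eps=o(1)$. Integrate the corrected law \eqref{L5} over $\R^+\times[0,t]$. By \eqref{Gb} and \eqref{work}, the energy of $v(t)$ is $o(\eps^2)$ for all $t$. Do the same with \eqref{L1}. The boundary flux is $\les\|h_1\|_{L^2}\|a_1\|_\tr=o(\eps^2)$, so $\|w\|_{L^\infty_tL^2_x}=o(\eps)$. By Bernstein's inequality in $t$ and Lemma~\ref{lem:st}~a), we also have $\|u_1^+\|_{L^\infty_tL^2_x}=o(\eps)$. This proves \eqref{H2}.

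The first inequality in \eqref{trw} and Lemma~\ref{lem:st}~a) now give $\|a_1\|_\tr=o(\eps)$, which is the first part of \eqref{H3}. The second part holds because $\alpha\les1$ and $\eps=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We first show that regular solutions satisfy
\begin{equation}\label{goal}
\|u\|_{L^{2k}_tL^\infty_x(\R^+\times\R^+)}\leq C(A).
\end{equation}
By Propositions~\ref{prop:ind} and~\ref{prop:beta}, $H(N_0)$ holds and $\beta(N_0/D^2)\les1$ uniformly in $T$.

Let $k\geq3$. By Lemma~\ref{lem:mor}, \eqref{L6}, and Lemma~\ref{lem:fixed}, $u_{\leq N_0}$ is bounded in $L^6_tL^\infty_x\cap L^\infty_{x,t}$. For $K>N_0$ we have, in units $K=1$,
$$\|u_1^-\|_{L^6_tL^\infty_x}+\|u_1^+\|_{L^2_tL^\infty_x}+\|u_1^\pm\|_{L^\infty_{x,t}}\les\eps,$$
by \eqref{L6}, \eqref{B2}, and Lemmas~\ref{lem:fixed} and~\ref{lem:st}~a). The $L^{2k}_tL^\infty_x$ norm is scale invariant and $2k\geq6$. So $\|u_K\|_{L^{2k}_tL^\infty_x}\les\eps_K$, and summing in $K$ gives \eqref{goal}.

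Let $k=2$. Now that the mass is bounded by \eqref{H1}, we can use Dodson's theorem \cite{dodson}: every solution of the defocusing quintic equation on $\R$ with mass at most $M$ is global, and its $L^6_{x,t}$ norm is bounded in terms of $M$. Together with the stability lemma in \cite{tvz}, it provides constants $\delta(M)$ and $C(M)$ with the following property. If $i\tilde u_t+\tilde u_{xx}=F(\tilde u)+f$ on $\R\times I$, where $\sup_t\|\tilde u\|_{L^2}^2\leq M$ and $\|f\|_{L^{6/5}_{x,t}}\leq\delta(M)$, then $\|\tilde u\|_{L^6_{x,t}}\leq C(M)$.

Let $z$ solve \eqref{lin} with boundary data $h$ and $g=f=0$. By Lemma~\ref{lem:lin}, $z$ is bounded in $L^\infty_tL^2_x\cap L^4_tL^\infty_x\subset L^6_{x,t}$. Let $\tilde u$ be the odd extension of $u-z$. It has bounded mass, and its error satisfies $|f|\les|z|(|z|^4+|\tilde u|^4)$. Split $\R^+$ into $C(A)$ intervals on which $\|z\|_{L^6_{x,t}}$ is sufficiently small. On each of them a continuity argument gives $\|\tilde u\|_{L^6_{x,t}}\leq C(M)$. Thus $F(u)$ is bounded in $L^{6/5}_{x,t}$, and the Strichartz estimate gives \eqref{goal}.

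Now let $(g,h)$ be as in the theorem. We may assume that $\sigma,\gamma<1$. Choose $s'\in(s_c,\frac12)$ with $s'\leq s$ and $\frac{2s'+1}4<\min(\sigma,\gamma-\frac12)$. Then $H^\sigma+W^{\gamma,1}\subset H^{\frac{2s'+1}4}$. Extend the two components of $h$ to $\R$, and approximate them in their respective norms by $C_c^\infty$ functions, with sums $h_n$. Since $s'<\frac12$, we can approximate $g$ in $H^{s'}$ by functions $g_n\in C_c^\infty([0,\infty))$ with $g_n(0)=h_n(0)$. The corresponding regular solutions $u_n$ satisfy \eqref{goal}, applied with $s'$ in place of $s$, uniformly in $n$.

Let $u$ be the $H^s$ solution, on its maximal interval $[0,T^*)$. By Lemma~\ref{lem:lin} with $s=0$ and Gronwall's inequality, $u_n(t)\to u(t)$ in $L^2$ for each $t<T^*$. By lower semicontinuity and Fatou's lemma, $u$ satisfies the bound \eqref{goal} on $[0,T^*)$. Theorem~\ref{thm:local} now gives $T^*=\infty$, \eqref{main}, and \eqref{scat}.
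\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The condition $s>\frac56-\frac4{3k}$ implies $s>s_c$, and it is equivalent to $\frac{2s+1}4>\frac23-\frac2{3k}$. So Theorem~\ref{thm:2} applies with $\sigma=\frac{2s+1}4$.
\end{proof}

\section{Appendix}
We record the div-curl lemma (see \cite{htz}) in a form that allows boundary fluxes.

\begin{lemma}\label{lem:divcurl}
For $l=1,2$, let $\p_t\rho_l+\p_xj_l=f_l$ on $(x_l,\infty)\times I$, where $\rho_l,j_l\in L^\infty_t(L^1_x\cap L^\infty_x)$ are continuous and vanish as $x\to\infty$. Put
$$M_l=\sup_{t\in I}\|\rho_l(t)\|_{L^1},\qquad B_l=\|f_l\|_{L^1_{x,t}}+\|j_l(x_l,\cdot)\|_{L^1(I)}.$$
Then
$$\Big|\int_I\int_{\max(x_1,x_2)}^\infty(\rho_1j_2-\rho_2j_1)\,dx\,dt\Big|\leq2M_1M_2+M_1B_2+M_2B_1.$$
\end{lemma}

\begin{proof}
Extend $\rho_l$ and $j_l$ by zero. The laws then hold on $\R\times I$ with sources $\tilde f_l=f_l+j_l(x_l,t)\delta_{x_l}$, whose total mass is at most $B_l$. We have
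$$\frac d{dt}\iint_{y<x}\rho_1(y)\rho_2(x)\,dy\,dx=\int(\rho_1j_2-\rho_2j_1)\,dx+\iint_{y<x}\big(\tilde f_1(y)\rho_2(x)+\rho_1(y)\tilde f_2(x)\big).$$
Integrating over $I$ gives the claim.
\end{proof}

\end{document}
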